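# RECOVERING A HUMAN VOCAL TRACT FROM THE SOUND OF AN UNKNOWN SOURCE AT ONE MICROPHONE

Claude

*Autonomous unpublished manuscript*

**Abstract:** The recovery of the vocal tract from speech alone is considered. The data consist of the absolute pressure at one microphone on an arbitrarily short frequency interval, and the source is an unknown signal of finite duration. In the standard plane-wave model, with viscous, thermal, and wall losses and with the mouth radiating from a spherical head into free space, it is proved that these data uniquely determine the length and cross-sectional area of the tract, the glottal admittance, and the power spectrum of the source. The finite size of the head matters: in an infinite baffle, any lossless tract can imitate any other. The plane-wave approximation is then removed. If the speaker faces a suitable rectangular duct, the same data determine an arbitrary three-dimensional Lipschitz cavity, the admittance of its walls, and, up to a phase, a source on those walls.

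**PACS (2010):** 02.30.Zz, 43.72.Ct

**Mathematics Subject Classification (2020):** 34A55, 35R30, 76Q05

**Keywords:** Speech acoustics, Phaseless inverse scattering, Unknown source, Lossy horn equation

**Short title:** Recovering a vocal tract from speech

## 1. INTRODUCTION

A vowel is produced in two stages. The vocal cords release a pulsating flow through the glottis, and the vocal tract filters that flow on its way to the lips. A microphone therefore receives the product of two unknown functions of frequency, one describing the source and the other the tract. Whether this product determines the tract is a basic question of speech acoustics [18,19].

We use the wavenumber $k$ and the time factor $e^{-ickt}$, where $c$ is the sound speed. We choose units in which the product of $c$ and the air density is $1$. Because the length $\ell$ of the tract is unknown, we measure $x$ from the lips, so that the glottis is at $x=\ell$. The radius is $r(x)$ and the area is $A(x)=\pi r(x)^2$. The glottis is represented by a volume velocity $g(k)$ in parallel with an admittance $Y_g(k)$.

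**Definition 1.1** *The speaker $(\ell,r,Y_g,g)$ belongs to class $\mathcal B$ when the following hold:*

*(a) The radius $r$ is positive and Lipschitz continuous on $[0,\ell]$.*

*(b) The admittance $Y_g$ is rational and vanishes at infinity.*

*(c) For $k>0$, the power spectrum $|g(k)|^2$ is a quotient of two entire functions of exponential type, neither identically zero.*

Condition (c) holds for every nonzero flow of finite duration, and it is preserved by rational filtering. Some such condition is necessary, since an unrestricted source can make any tract fit any data.

Earlier uniqueness theorems for the vocal tract assume that the excitation is known. Sondhi and Gopinath [20] recovered $A(x)$ from the response to an impulse applied at the lips. Aktosun [1] and Aktosun, Machuca, and Sacks [2] used the absolute pressure at the lips at all frequencies, for a lossless tract driven by a unit impulse at the glottis, and [2] describes the ambiguity caused by a bound state. Sondhi [19] argued that the speech signal itself does not suffice, because of the unknown source, the losses, and the limited bandwidth.

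Unknown sources have recently been studied for other wave equations, under a priori conditions on the source or the medium [8,9,12]. Those works use the phase, and in several dimensions they observe the field on a surface or an open set. For waveguides, the results of [5,11] use controlled incident waves and an array of sensors or the whole scattering matrix.

We prove two uniqueness theorems. In each, the source is unknown and the data are the absolute pressure at one point on one frequency interval.

Theorem 4.4 concerns the lossy plane-wave model radiating from a spherical head [10,16]. Only the exterior geometry and the material constants of air and tissue are assumed known. The data determine $\ell$, $r$, $Y_g$, and $|g|$. The reason is that the head has too many scattering resonances for a source in class $\mathcal B$ to imitate.

Theorem 6.3 concerns the three-dimensional wave equation, with no symmetry and with any bends and side branches. The speaker faces a rectangular duct, whose cutoff frequencies take over the role of the resonances. One function of one variable then determines the whole surface of the tract.

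Both theorems concern exact data and rely on analytic continuation, a familiar tool for phaseless problems [14]. We prove no stability estimate. We also leave open the three-dimensional problem in free space.

Section 2 solves the direct problem for the plane-wave model, and Section 3 studies the radiation impedance of the head. Section 4 separates the tract from the source and then proves a Borg–Marchenko theorem for the lossy horn equation. Sections 5 and 6 treat the direct and inverse problems in three dimensions. Section 7 gives examples of nonuniqueness outside our hypotheses.

## 2. THE SOLUTION TO THE DIRECT PROBLEM

In this section we express the pressure at the microphone in terms of the source, the tract, and the head.

Let $P(k,x)$ be the pressure and $V(k,x)$ the volume velocity toward the lips. Put $\zeta:=e^{-i\pi/4}\sqrt k$, so that $\zeta^2=-ik$. The lossy horn equations [10] are

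$$P'=\mathcal Z\,V,\qquad V'=\mathcal Y\,P,\qquad 0<x<\ell, \tag{2.1}$$

$$\mathcal Z:=\frac{\zeta^2}{A}\Big(1+\frac{\alpha}{r\zeta}\Big),\qquad \mathcal Y:=A\zeta^2\Big(1+\frac{\beta}{r\zeta}\Big)+r\,Y_w(k). \tag{2.2}$$

The known constants $\alpha,\beta\ge0$ describe the viscous and thermal boundary layers. The known rational function $Y_w$ vanishes at infinity and describes the yielding walls. At the glottis we have

$$V(k,\ell)+Y_g(k)P(k,\ell)=g(k). \tag{2.3}$$

The head is a rigid sphere of radius $a$. The mouth is a cap of half-angle $\vartheta\in(0,\pi)$ and area $S$, moving with the uniform radial velocity $V(k,0)/S$. Let $L_n$ be the Legendre polynomials and $h_n$ the spherical Hankel functions of the first kind. In spherical coordinates $(\varrho,\theta)$ the exterior pressure is

$$\frac{iV(k,0)}{S}\sum_{n=0}^\infty\sigma_n\frac{h_n(k\varrho)}{h_n'(ka)}L_n(\cos\theta),\qquad \sigma_n:=\frac{2n+1}{2}\int_{\cos\vartheta}^1L_n(t)\,dt. \tag{2.4}$$

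Equating its mean over the cap with $P(k,0)$ gives

$$P(k,0)=Z(k)V(k,0),\qquad Z(k):=i\sum_{n=0}^\infty c_n\frac{h_n(ka)}{h_n'(ka)},\qquad c_n:=\frac{4\pi a^2\sigma_n^2}{(2n+1)S^2}. \tag{2.5}$$

Parseval's identity gives $\sum c_n=1/S$.

The microphone records $P_0(k)=H(k)V(k,0)$. If it is at the lips, then $H=Z$. If it is at a point with $\varrho>a$, then $H$ is read from (2.4). In both cases $H$ is known and analytic for $k>0$. It is not identically zero, because $H(k)/(-ik)$ tends as $k\to0$ to a value, or a mean value, of the positive static potential of the flux through the cap.

Let $\psi(x,\zeta)$ be the solution $(P,V)$ of (2.1) with $\psi(\ell,\zeta)=(1,-Y_g)$, and define

$$(p,v):=\psi(0,\zeta),\qquad D:=p-Zv. \tag{2.6}$$

**Proposition 2.1** *For a speaker in class $\mathcal B$ we have the following:*

*(a) The functions $p$ and $v$ are holomorphic in $\zeta$ outside a finite set, have no common zero, and are $O(e^{C|\zeta|^2})$ as $\zeta\to\infty$.*

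*(b) Wherever the coefficients are finite and $D\ne0$, the problem (2.1), (2.3), (2.5) is uniquely solvable, and $P_0=Hg/D$.*

PROOF: Part (a) follows from the uniqueness theorem for (2.1) and Gronwall's inequality. The Wronskian of $\psi$ and $(P,V)$ is constant in $x$. It equals $g$ at the glottis and $DV(k,0)$ at the lips, which gives (b). ∎

## 3. THE RADIATION IMPEDANCE

In this section we show that $Z$ is not a quotient of functions of exponential type in the lower half plane.

We recall from [17, §§10.49, 10.51] that, with $w:=-iz$,

$$h_n(z)=i^{-n-2}e^{-w}\sum_{j=0}^na_jw^{-j-1},\qquad a_j:=\frac{(n+j)!}{2^jj!\,(n-j)!}, \tag{3.1}$$

$$h_{j-1}+h_{j+1}=\frac{2j+1}{z}h_j,\qquad h_j'=h_{j-1}-\frac{j+1}{z}h_j=\frac jzh_j-h_{j+1},\qquad h_{-1}=ih_0. \tag{3.2}$$

Moreover, for real $z$ the quantity $|zh_n(z)|^2$ is a polynomial in $z^{-2}$ with positive coefficients. The proof of (b) below adapts the classical treatment of common zeros of Bessel functions through their recurrence [21].

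**Proposition 3.1** *(a) The function $h_n'$ has $n+1$ zeros $z_j$. They are simple and lie in the open lower half plane, and*

$$|z_j|\le2(n+1)^2,\qquad \sum_j\frac{|\operatorname{Im}z_j|}{|z_j|^2}=1. \tag{3.3}$$

*(b) If $m\neq n$, then $h_m'$ and $h_n'$ have no common zero.*

*(c) The function $Z$ is meromorphic in $\mathbf C$ and satisfies $|Z(k)|\le a|k|/S$ for $\operatorname{Im}k\ge0$. If $c_n\ne0$, then every point $z_j/a$ is a pole of $Z$. No two consecutive $c_n$ vanish.*

PROOF: Let $h_n'(z)=0$. By (3.2), the equations $h_{j-1}+h_{j+1}=(2j+1)h_j/z$ for $0\le j<n$ are completed by $h_{n-1}=(n+1)h_n/z$. Multiplying the $j$th equation by $\overline{h_j}$ and adding, we get

$$i|h_0|^2+2\operatorname{Re}\sum_{j<n}h_{j+1}\overline{h_j}=\frac1z\sum_{j\le n}d_j|h_j|^2,$$

with all $d_j>0$. Since $h_0\neq0$, we have $\operatorname{Im}z<0$. The spherical Bessel equation shows that $h_n(z)\ne0$ and that a double zero would satisfy $z^2=n(n+1)$. Hence the zeros are simple.

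By (3.1), the numbers $w_j=-iz_j$ are the roots of $\sum_{j=0}^{n+1}b_jw^{n+1-j}$, where $b_j=a_j+ja_{j-1}$ and $a_{-1}=a_{n+1}=0$. We have $b_0=1$ and $b_j\le(n+1)^{2j}$, which gives the bound in (3.3). We also have $b_n=b_{n+1}=(n+1)a_n$. Thus $\sum1/w_j=-1$, and the real part of this identity is the sum in (3.3). This proves (a).

Suppose that also $h_m'(z)=0$ with $m<n$. Then the system of equations can be started at $j=m$ with $h_{m+1}=mh_m/z$. The same summation now has a real left-hand side, while the sum on the right is positive. So $z$ is real, which contradicts (a). This proves (b).

For each $j$, the ratio $a_{n-j}/a_n$ is at most $1/j!$ and tends to $1/j!$ as $n\to\infty$. Hence $z^{n+1}h_n(z)/a_n\to-i$ locally uniformly in $\mathbf C$, and so $zh_n'/h_n+n+1\to0$ locally uniformly. The series (2.5) therefore defines a meromorphic function, and by (b) its poles do not cancel.

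For real $z$, the stated property of $|zh_n|^2$ gives $\operatorname{Re}(zh_n'/h_n)\le-1$. The rational function $h_n/(zh_n')$ has no poles in the closed upper half plane and vanishes at infinity, so it is bounded there by $1$. This gives the estimate for $Z$.

Finally, $\sigma_0>0$, and for $n\ge1$ the coefficient $\sigma_n$ is a nonzero multiple of $L_n'(\cos\vartheta)$. Consecutive members of the orthogonal family $L_n'$ have no common zero. ∎

The next theorem is the only property of the head that we use, apart from the meromorphy and the bound in Proposition 3.1(c).

**Theorem 3.2** *Let $E$ and $F$ be holomorphic and $O(e^{C|k|})$ on the set where $\operatorname{Im}k\le0$ and $|k|\ge K$. If $E=ZF$, then $E\equiv F\equiv0$.*

PROOF: Suppose $F\not\equiv0$. By Carleman's formula [15, Ch. V], its zeros $k_j$ satisfy

$$\sum_{K<|k_j|<\varrho}\Big(\frac1{|k_j|^2}-\frac1{\varrho^2}\Big)|\operatorname{Im}k_j|\le C'\log\varrho \tag{3.4}$$

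for large $\varrho$. The function $F$ vanishes at every pole of $Z$ with $|k|>K$, and only finitely many poles have $|k|\le K$. Take $\varrho=4(N+1)^2/a$. By Proposition 3.1, the poles coming from $n\le N$ contribute at least $\frac34a\lfloor N/2\rfloor-O(1)$ to the left-hand side of (3.4). This is impossible for large $N$. Hence $F\equiv0$, and then $E\equiv0$. ∎

In particular, Proposition 2.1(a) and Theorem 3.2 show that $D\not\equiv0$. Thus $P_0$ is defined outside a discrete set of frequencies.

## 4. THE SOLUTION TO THE INVERSE PROBLEM

We compare two speakers in class $\mathcal B$ who share the head, the mouth opening, the microphone, and the quantities $\alpha$, $\beta$, $Y_w$. A tilde marks the second speaker. We first show that the data determine the input admittance of the tract, whatever the source.

**Theorem 4.1** *If $|P_0(k)|=|\tilde P_0(k)|$ on an interval of positive $k$, then $p\tilde v\equiv\tilde pv$.*

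PROOF: For a function $F$ analytic near the interval, put $F^*(k):=\overline{F(\bar k)}$. By Proposition 2.1(b) and Definition 1.1(c), clearing denominators gives

$$N\tilde D\tilde D^*=\tilde NDD^*, \tag{4.1}$$

where $N$ and $\tilde N$ are entire, of exponential type, and not identically zero.

The functions $p,v,p^*,v^*$ and their counterparts are holomorphic in $\sqrt k$ outside a finite set. Hence (4.1) continues to the $k$-plane cut along the positive imaginary axis. We write it as

$$N\tilde D^*\tilde p-\tilde ND^*p=Z\,\big[N\tilde D^*\tilde v-\tilde ND^*v\big].$$

By Proposition 3.1(c), the function $Z^*$ is holomorphic and $O(|k|)$ in the closed lower half plane. So $D^*=p^*-Z^*v^*$ and $\tilde D^*$ are holomorphic and of exponential type there for large $|k|$. Theorem 3.2 now gives

$$N\tilde D^*(\tilde p,\tilde v)=\tilde ND^*(p,v).$$

Since $N\tilde D^*\not\equiv0$, the two vectors are parallel. By analyticity they are parallel for all $\zeta$. ∎

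It remains to recover $r$ from the input admittance. The classical theorems do not apply directly, because the losses depend on $x$ and involve $\sqrt k$. We need two estimates.

Write (2.1) as a system with coefficient matrix $\mathcal M(x,\zeta)$, and let $\Phi(x,\zeta)$ be its fundamental matrix with $\Phi(0,\zeta)=I$. Then $\det\Phi=1$. For $|\zeta|\ge K$ with $K$ large, put

$$\eta:=\sqrt{\mathcal Y/\mathcal Z}=A+O(1/\zeta),\qquad \gamma:=\mathcal Z\eta=\zeta^2+\frac{(\alpha+\beta)\zeta}{2r}+O(1),\qquad \Gamma(x):=\int_0^x|\operatorname{Re}\gamma|\,dt. \tag{4.2}$$

**Proposition 4.2** *On the eight rays $\arg\zeta=\pi/8+j\pi/4$, for $|\zeta|\ge K$ and $x\in[0,\ell]$, we have*

$$\|\Phi(x,\zeta)\|\le Ce^{\Gamma(x)},\qquad |\psi(x,\zeta)|\le Ce^{-\Gamma(x)}|\psi(0,\zeta)|. \tag{4.3}$$

*As $\zeta\to\infty$ with $\arg\zeta=\pi/8$, the ratio $V/P$ for the solution $\psi$ tends to $-A(x)$ at each $x<\ell$.*

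PROOF: The substitution $u_\pm:=\eta^{1/2}P\pm\eta^{-1/2}V$ and its inverse are uniformly bounded. It transforms (2.1) into

$$u_\pm'=\pm\gamma u_\pm+\rho u_\mp,$$

where $\rho:=\eta'/(2\eta)$ is uniformly bounded. Gronwall's inequality gives the first estimate.

On each ray, $\operatorname{Re}\gamma$ has a fixed sign and modulus at least $|\zeta|^2/2$. Suppose that it is positive; otherwise exchange $u_+$ and $u_-$. For the solution $\psi$, the ratio $q:=u_+/u_-$ satisfies

$$q'=2\gamma q+\rho(1-q^2),\qquad q(\ell)=1+o(1).$$

Wherever $|q|$ is near $2$, it increases with $x$. Hence $|q|\le2$ on $[0,\ell]$, and the equation $u_-'=(-\gamma+\rho q)u_-$ gives the second estimate. The equation for $q$ also gives $|q(x)|\le2e^{-|\zeta|^2(\ell-x)}+C|\zeta|^{-2}$, which proves the last assertion. ∎

The next proof begins with the Phragmén–Lindelöf argument used by Bennewitz [3] for the Schrödinger equation. With losses, the comparison matrix is no longer bounded, so Liouville's theorem is not available. We estimate one of its Laurent coefficients instead.

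**Theorem 4.3** *If $p\tilde v\equiv\tilde pv$, then $\ell=\tilde\ell$, $r\equiv\tilde r$, and $Y_g\equiv\tilde Y_g$.*

PROOF: Assume $\ell\le\tilde\ell$. For $x\in[0,\ell]$ define

$$\Pi(x,\zeta):=\Phi(x,\zeta)\tilde\Phi(x,\zeta)^{-1},\qquad \Delta(x):=\frac{\alpha+\beta}2\int_0^x\Big(\frac1r-\frac1{\tilde r}\Big)dt.$$

All constants below are independent of $x$. The matrix $\Pi$ is holomorphic and $O(e^{C|\zeta|^2})$ for $|\zeta|\ge K$.

Let $\zeta$ lie on one of the eight rays. Choose a unitary matrix $U$ of determinant $1$ whose first column is parallel to $\psi(0,\zeta)$, and hence to $\tilde\psi(0,\zeta)$. Then $\Pi=(\Phi U)(\tilde\Phi U)^{-1}$. Each entry of this product is a sum of two terms, and each term pairs the first column of one of the matrices $\Phi U$, $\tilde\Phi U$ with the second column of the other. By (4.2) and (4.3),

$$\|\Pi\|\le Ce^{|\Gamma-\tilde\Gamma|}\le Ce^{|\Delta(x)||\zeta|}.$$

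Between two consecutive rays, with bisector $\arg\zeta=\phi$, we apply the Phragmén–Lindelöf theorem to $\Pi\exp(-2|\Delta|\zeta e^{-i\phi})$. This is permitted because the opening is $\pi/4$ and the order is at most $2$. We obtain

$$\|\Pi(x,\zeta)\|\le Ce^{2|\Delta(x)||\zeta|},\qquad|\zeta|\ge K.$$

Let $m(x)$ be the coefficient of $\zeta^2$ in the Laurent series of the entry $\Pi_{21}$. Cauchy's estimate on the circle $|\zeta|=\max(K,1/|\Delta|)$, or on arbitrarily large circles if $\Delta(x)=0$, gives

$$|m(x)|\le C\Delta(x)^2. \tag{4.4}$$

Put $\delta:=A-\tilde A$, and let $x_0$ be the largest number in $[0,\ell]$ such that $\delta=0$ on $(0,x_0)$. Suppose $x_0<\ell$, and define

$$\mathcal E(x):=\max_{x_0\le y\le x}\Big|\int_{x_0}^y\delta\,dt\Big|.$$

For a Lipschitz function $h$, integration by parts gives

$$\Big|\int_{x_0}^xh\,\delta\,dt\Big|\le\big(|h(x)|+(x-x_0)\operatorname{Lip}h\big)\,\mathcal E(x). \tag{4.5}$$

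The function $1/r-1/\tilde r$ is $\delta$ times a Lipschitz function, so $|\Delta(x)|\le C\mathcal E(x)$.

On the circle $|\zeta|=K$, the matrix $\mathcal M-\tilde{\mathcal M}$ is also $\delta$ times a uniformly Lipschitz function. Since $\Pi(x_0,\zeta)=I$, we have

$$\Pi(x)-I=\int_{x_0}^x\Phi(x)\Phi(t)^{-1}\big[\mathcal M(t)-\tilde{\mathcal M}(t)\big]\tilde\Phi(t)\tilde\Phi(x)^{-1}dt.$$

The two outer factors equal $I$ at $t=x$. Hence (4.5) yields, on that circle,

$$\Pi(x)=I+\int_{x_0}^x(\mathcal M-\tilde{\mathcal M})\,dt+O\big((x-x_0)\mathcal E(x)\big).$$

The $(2,1)$ entry of $\mathcal M-\tilde{\mathcal M}$ is $\mathcal Y-\tilde{\mathcal Y}$, whose $\zeta^2$ coefficient is $\delta$. Thus

$$m(x)=\int_{x_0}^x\delta\,dt+O\big((x-x_0)\mathcal E(x)\big).$$

Together with (4.4), this gives $\mathcal E(x)\le C\big(\mathcal E(x)+x-x_0\big)\mathcal E(x)$. Hence $\mathcal E(x)=0$ for $x$ near $x_0$, contrary to the choice of $x_0$. We conclude that $r=\tilde r$ on $[0,\ell]$.

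It follows that $\psi$ and $\tilde\psi$ are parallel at $x=\ell$. There the ratio $V/P$ for $\psi$ is $-Y_g$, which vanishes at infinity. If $\ell<\tilde\ell$, the ratio for $\tilde\psi$ would tend to $-\tilde A(\ell)\ne0$ by Proposition 4.2. So $\ell=\tilde\ell$, and then $Y_g=\tilde Y_g$. ∎

We can now state our first main result.

**Theorem 4.4** *Let two speakers in class $\mathcal B$ share the head, the mouth opening, the microphone, and $\alpha$, $\beta$, $Y_w$. If their absolute pressures at the microphone agree on some interval of frequencies, then*

$$\ell=\tilde\ell,\qquad r\equiv\tilde r,\qquad Y_g\equiv\tilde Y_g,\qquad |g(k)|\equiv|\tilde g(k)|\quad(k>0).$$

PROOF: The first three equalities follow from Theorems 4.1 and 4.3. They imply $D=\tilde D$. Hence $|g|=|\tilde g|$ on the interval by Proposition 2.1(b), and for all $k>0$ by Definition 1.1(c). ∎

The phase of $g$ does not enter the data, so nothing more can be recovered.

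## 5. THE DIRECT PROBLEM IN THREE DIMENSIONS

We now drop the plane-wave approximation. The notation of this section and the next is independent of that of Sections 2–4.

Write $X=(x,y_1,y_2)$ and fix $R>0$. The speaker faces the rigid duct

$$T:=(0,\infty)\times(0,d_1)\times(0,d_2),\qquad d_1,d_2>8R,\qquad d_1^2/d_2^2\ \text{ irrational}. \tag{5.1}$$

The microphone is at a fixed point $X_0\in(2R,\infty)\times[0,R]^2$.

**Definition 5.1** *The configuration $(\Omega,Y,f,g)$ belongs to class $\mathcal C$ when, for some cube $K=[0,\rho]^3$ with $\rho<R$ and some complex neighborhood $U$ of $(0,\infty)$, the following hold:*

*(a) The air region $\Omega$ is a connected Lipschitz open set. It coincides with $T$ in a neighborhood of $\overline T\setminus K$, and $\Omega\setminus T$ is bounded.*

*(b) The wall admittance $Y(\cdot,k)\in L^\infty(\partial\Omega)$ and the sources $f(\cdot,k)\in L^2(\Omega)$ and $g(\cdot,k)\in L^2(\partial\Omega)$ are holomorphic in $k\in U$ and vanish on $\overline T\setminus K$.*

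*(c) We have $\operatorname{Re}Y\ge0$ when $\operatorname{Im}k\ge0$.*

Thus the mouth and nostrils open into the duct near a corner. The cavity behind them may have any size and topology. Sources of finite duration satisfy the analyticity condition in (b), with no need to factor into functions of position and time.

The pressure is the outgoing solution of

$$\Delta p+k^2p=-f\ \text{ in }\Omega,\qquad \partial_\nu p-ikYp=g\ \text{ on }\partial\Omega, \tag{5.2}$$

and the microphone records $P(k):=p(X_0,k)$.

The modes of the duct are indexed by $\Lambda:=\{(\pi n_1/d_1,\pi n_2/d_2):n_1,n_2=0,1,\dots\}$. By (5.1), their cutoff wavenumbers $|\xi|$ are distinct. For $\xi\in\Lambda$ put

$$\psi_\xi:=\cos(\xi_1y_1)\cos(\xi_2y_2)e^{-\tau_\xi x},\qquad \tau_\xi:=\sqrt{|\xi|^2-k^2},$$

with $\operatorname{Re}\tau_\xi>0$ for $\operatorname{Im}k>0$. A solution is outgoing if it is a series in the $\psi_\xi$ for $x>R$.

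Let $\sqrt{w_\xi}\cos(\xi_1y_1)\cos(\xi_2y_2)$ be the orthonormal cross-sectional modes, and let $u_\xi$ be the coefficients of $u$ at $x=R$ in that basis. Let $\Omega_R$ be $\Omega$ with the part $x\ge R$ of the duct removed. Then (5.2) is the variational problem on $H^1(\Omega_R)$ for the symmetric bilinear form

$$\mathfrak a(u,\varphi):=\int_{\Omega_R}(\nabla u\cdot\nabla\varphi-k^2u\varphi)-ik\int_{\partial\Omega}Yu\varphi+\sum_{\xi\in\Lambda}\tau_\xi u_\xi\varphi_\xi. \tag{5.3}$$

For a finite set $J\subset\Lambda$, the *$J$-problem* is obtained by replacing $\tau_\xi$ with $-\tau_\xi$ for $\xi\in J$. We denote its value at the microphone by $P_J$.

Continuation around the cutoffs is standard [6], and exponentially growing modes were used for an inverse problem in [11]. The next proposition shows that the absolute value can be continued as well.

**Proposition 5.2** *Let two configurations in class $\mathcal C$ satisfy $|P|=|\tilde P|$ on a compact interval $I\subset(0,\infty)$ containing no cutoff. For all $k\in I$ outside a countable set, and every finite set $J$ of modes with cutoffs above $I$, both $J$-problems are uniquely solvable and $|P_J|=|\tilde P_J|$.*

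PROOF: Fix $J$. Choose a thin open rectangle in $U\cap\tilde U$, symmetric about the real axis, that contains $I$ and the cutoffs of $J$, but no cutoff below $I$ or on its boundary. Let $\mathcal R$ be the Riemann surface over this rectangle of the finitely many $\tau_\xi$ that branch in it. A small loop around a cutoff changes exactly one sign, so $\mathcal R$ is connected.

The form (5.3) is holomorphic on $\mathcal R$. It is a compact perturbation of a coercive form, because $\tau_\xi-|\xi|$ is bounded in $\xi$ and the trace is compact. On the physical sheet with $\operatorname{Im}k>0$, every term of $\mathfrak a(u,\bar u)/(-ik)$ has nonnegative real part, and the form is coercive. By the analytic Fredholm theorem, the problem is uniquely solvable off a discrete set and $P$ is meromorphic on $\mathcal R$.

Conjugating $k$ and the branching $\tau_\xi$ defines an antiholomorphic involution $q\mapsto\bar q$ of $\mathcal R$, which fixes every point over $I$. The meromorphic function $P(q)\overline{P(\bar q)}$ therefore equals $|P_J|^2$ on the lift of $I$ corresponding to $J$. For the two configurations these functions agree on the physical lift, hence on all of $\mathcal R$. Finally, there are only countably many sets $J$. ∎

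Fix a nonexceptional $k$. We next express $P_J$ through entire functions of the mode index. For $\xi\in\mathbf C^2$ put $\tau^2:=\xi_1^2+\xi_2^2-k^2$ and

$$e_\xi(X):=\cos(\xi_1y_1)\cos(\xi_2y_2)\cosh(\tau x).$$

This function is entire in $\xi$, real for real $\xi$, and solves the Helmholtz equation.

Let $\theta$ be a real smooth function equal to $1$ near $[0,\rho]$ and to $0$ near $[R,\infty)$. Put $\chi:=1-\theta(x)\theta(y_1)\theta(y_2)$ on $T$, and $\chi:=0$ on $\Omega\setminus T$. Let $F_\xi:=\Delta(\chi e_\xi)-\chi\Delta e_\xi$, and let $s_\xi$ be the outgoing solution of (5.2) with the sources $(F_\xi,0)$. Define

$$a(\xi):=\int pF_\xi,\qquad v(\xi):=e_\xi(X_0)+s_\xi(X_0),\qquad \mathcal K(\xi,\eta):=\int s_\eta F_\xi-\int_T|\nabla\chi|^2e_\xi e_\eta. \tag{5.4}$$

These functions are entire. Since $F_\xi$ is supported in $[0,R]^3$, we have

$$|a(\xi)|+|s_\xi(X_0)|\le CE(\xi),\qquad|\mathcal K(\xi,\eta)|\le CE(\xi)E(\eta), \tag{5.5}$$

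where $E(\xi):=(1+|\xi|)\exp\big[R\,(|\operatorname{Im}\xi_1|+|\operatorname{Im}\xi_2|+|\operatorname{Re}\tau|)\big]$.

For points $\xi^1,\dots,\xi^m$ and numbers $t_1,\dots,t_m$, define the determinants

$$B:=\det\big[\delta_{ij}+t_i\mathcal K(\xi^i,\xi^j)\big],\qquad A:=\det\begin{bmatrix}P&v(\xi^j)\\ t_ia(\xi^i)&\delta_{ij}+t_i\mathcal K(\xi^i,\xi^j)\end{bmatrix}, \tag{5.6}$$

of orders $m$ and $m+1$, respectively.

**Proposition 5.3** *(a) The kernel $\mathcal K$ is symmetric. For real points $\xi^j$, the matrix $[\operatorname{Im}\mathcal K(\xi^i,\xi^j)]$ is positive semidefinite.*

*(b) For $x>R$ we have*

$$p=\sum_{\xi\in\Lambda}\frac{w_\xi}{\tau_\xi}a(\xi)\psi_\xi,\qquad s_\eta=\sum_{\xi\in\Lambda}\frac{w_\xi}{\tau_\xi}\mathcal K(\xi,\eta)\psi_\xi. \tag{5.7}$$

*(c) Let $J$ consist of distinct points $\xi^1,\dots,\xi^m\in\Lambda\cap(k,\infty)^2$, and let $t_i=8/(d_1d_2\tau_{\xi^i})$. Then $B\ne0$ and $P_J=A/B$.*

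PROOF: The symmetry follows from that of (5.3). If $s$ is the outgoing solution with the sources $(F,0)$, then (5.3) gives

$$\operatorname{Im}\int s\bar F=k\int_{\partial\Omega}\operatorname{Re}Y\,|s|^2+\sum_{|\xi|<k}\sqrt{k^2-|\xi|^2}\,|\hat s_\xi|^2, \tag{5.8}$$

where $\hat s_\xi$ are the coefficients of $s$ at $x=R$. Taking for $F$ a linear combination of the $F_{\xi^j}$ proves (a).

Let $u$ be $p$ or $s_\eta$. Then $\chi u$ is outgoing in $T$ and satisfies the Neumann condition. Projecting on a mode and integrating against $\cosh(\tau_\xi x)$, we find that the coefficient of $\psi_\xi$ is

$$-\frac{w_\xi}{\tau_\xi}\int_Te_\xi\,(\Delta+k^2)(\chi u).$$

The commutator of $\Delta$ and $\chi$ is antisymmetric, because $\partial_\nu\chi=0$ on $\partial T$. For $u=p$ this gives the first formula in (5.7). For $u=s_\eta$ there is the additional term

$$\int\chi e_\xi F_\eta=-\int|\nabla\chi|^2e_\xi e_\eta+\frac12\int_T\nabla(\chi^2-1)\cdot(e_\xi\nabla e_\eta-e_\eta\nabla e_\xi).$$

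The last integral vanishes, since the vector field in it is divergence free and tangent to the three coordinate planes. This proves (b).

The functions $u_j:=\chi e_{\xi^j}+s_{\xi^j}$ satisfy (5.2) with zero sources, though they are not outgoing. Since $w_{\xi^i}=4/(d_1d_2)$, the coefficient of $\psi_{\xi^i}$ in $p+\sum b_ju_j$ is

$$\frac12\Big[b_i+t_ia(\xi^i)+t_i\sum_j\mathcal K(\xi^i,\xi^j)b_j\Big].$$

The sum solves the $J$-problem when all these coefficients vanish. If $B$ were zero, a nontrivial combination of the $u_j$ would solve the homogeneous $J$-problem, which is excluded. Solving for the $b_j$ and evaluating at $X_0$ gives (c). ∎

## 6. THE INVERSE PROBLEM IN THREE DIMENSIONS

Suppose that $|P|=|\tilde P|\not\equiv0$ on an interval. We shrink the interval to an interval $I$ as in Proposition 5.2, fix a nonexceptional $k\in I$ with $P(k)\ne0$, and use the same $\chi$ for both configurations.

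Each cutoff provides only two values of its parameter $t_i$, namely $0$ and the value in Proposition 5.3(c). Our first step makes these parameters arbitrary.

**Proposition 6.1** *For all real points $\xi^1,\dots,\xi^m$ and all real $t_1,\dots,t_m$, we have $|A\tilde B|=|\tilde AB|$.*

PROOF: First let $t_i=t(\xi^i):=8/(d_1d_2\tau(\xi^i))$, with all $2m$ coordinates in $(k,\infty)$. Put

$$\Psi:=AA^*\tilde B\tilde B^*-\tilde A\tilde A^*BB^*,\qquad F^*(\xi):=\overline{F(\bar\xi)}.$$

By Propositions 5.2 and 5.3, $\Psi$ vanishes at distinct points of $\Lambda$.

Let one coordinate $z$, say $\xi^i_1$, be complex, and keep the others fixed. In a half plane $\operatorname{Re}z\ge c>0$, the function $\tau(\xi^i)$ is holomorphic, bounded away from zero, and within a bounded distance of $z$. Only one row and one column of each determinant depend on $z$. By (5.5), the function $\Psi$ is of exponential type in this half plane, and on its boundary it is bounded by a polynomial times $e^{8R|\operatorname{Im}z|}$.

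Carlson's theorem [4, §9.2] states that a function of exponential type in $\operatorname{Re}z\ge0$ vanishes identically if it vanishes at the nonnegative integers and is $O(e^{b|z|})$ on the imaginary axis with $b<\pi$. Our spacing is $\pi/d_1$ or $\pi/d_2$, and $8R<\min(d_1,d_2)$. So $\Psi$ vanishes for all $z>k$ as soon as it vanishes at all large lattice values of $z$.

We apply this to the $2m$ coordinates in turn, keeping the integer indices of the remaining ones distinct. We find that $\Psi=0$ at all points of $(k,\infty)^{2m}$.

In particular, the points $\xi^i$ may now coincide. If $\xi^1=\xi^2$ in (5.6), add the row of $\xi^2$ to that of $\xi^1$, and subtract the column of $\xi^1$ from that of $\xi^2$. Both determinants reduce to those with a single copy of $\xi^1$ and the parameter $t_1+t_2$.

By repeating each point, we therefore obtain $|A\tilde B|^2=|\tilde AB|^2$ for $t_i=n_it(\xi^i)$ with arbitrary positive integers $n_i$. Both sides are polynomials in the $t_i$, so they agree for all real $t_i$. Analyticity then extends the identity to all real points. ∎

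We need the following consequence of the position of the microphone. If $h$ is entire of exponential type, then

$$|h(\xi)e_\xi(X_0)|\le CE(\xi)^2\ \text{ on }\mathbf R^2\quad\Longrightarrow\quad h\equiv0. \tag{6.1}$$

Indeed, the $x$-coordinate of $X_0$ exceeds $2R$. Hence $h(\xi)$ times the two cosines in $e_\xi(X_0)$ decays exponentially on $\mathbf R^2$. The Fourier transform of this product is analytic and, by the Paley–Wiener theorem, compactly supported. It is therefore zero.

The next theorem eliminates the source and the phase together.

**Theorem 6.2** *We have $\mathcal K\equiv\tilde{\mathcal K}$.*

PROOF: Put $\kappa(\xi):=\mathcal K(\xi,\xi)$. The open set

$$O:=\{\xi\in\mathbf R^2:|v(\xi)a(\xi)|>2|\kappa(\xi)P|\}$$

is not empty. Otherwise (5.5) and (6.1) would give $a\equiv0$, and (5.7) would give $P=0$.

Apply Proposition 6.1 to real points $\xi,\eta^1,\eta^2$ with $\xi\in O$. Take the parameters $-1/z,t_1,t_2$, where $z$ is real and $t=(t_1,t_2)$ is small. Eliminating the last two rows and columns in (5.6) gives

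$$\frac AB=P_t+\frac{v_ta_t}{z-\kappa_t}.$$

The four quantities on the right are continuous at $t=0$, where they equal $P$, $v(\xi)$, $a(\xi)$, and $\kappa(\xi)$. Explicitly,

$$\kappa_t=\kappa(\xi)-\mathbf k^{\mathsf T}(I+\mathsf T\mathsf K)^{-1}\mathsf T\mathbf k, \tag{6.2}$$

where $\mathbf k_j=\mathcal K(\eta^j,\xi)$, $\mathsf K_{ij}=\mathcal K(\eta^i,\eta^j)$, and $\mathsf T=\operatorname{diag}(t_1,t_2)$.

The matrix of $\mathcal K$ at the three points maps the vector $\big(1,-(I+\mathsf T\mathsf K)^{-1}\mathsf T\mathbf k\big)$ to a vector $(\kappa_t,b)$. Its sesquilinear form at that vector equals $\kappa_t-\sum t_j|b_j|^2$. Hence $\operatorname{Im}\kappa_t\ge0$ by Proposition 5.3(a), and likewise $\operatorname{Im}\tilde\kappa_t\ge0$.

The function $|A/B|^2$ of the real variable $z$ is rational. Its product with $(z-\kappa_t)(z-\bar\kappa_t)$ is a polynomial, whose value at $z=\kappa_t$ is

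$$v_ta_t\big[(\kappa_t-\bar\kappa_t)\bar P_t+\overline{v_ta_t}\big].$$

This is nonzero for small $t$, because $\xi\in O$. So the rational function has a pole at $\kappa_t$. It coincides with $|\tilde A/\tilde B|^2$, whose only possible poles are $\tilde\kappa_t$ and its conjugate. The signs of the imaginary parts force $\kappa_t=\tilde\kappa_t$.

Comparing the coefficients of $t_1$ and $t_1t_2$ in (6.2), we see that the two products

$$\mathcal K(\xi,\eta^1)^2,\qquad \mathcal K(\xi,\eta^1)\,\mathcal K(\eta^1,\eta^2)\,\mathcal K(\eta^2,\xi)$$

are the same for both configurations. By analyticity this holds at all points. The first product gives $\tilde{\mathcal K}\equiv\mathcal K$ or $\tilde{\mathcal K}\equiv-\mathcal K$. In the latter case the second product vanishes identically, and so $\mathcal K\equiv0\equiv\tilde{\mathcal K}$. ∎

We now reach our second main result. The passage from the Green's function to the boundary uses the singular sources of Kirsch and Kress [13].

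**Theorem 6.3** *Let two configurations in class $\mathcal C$ produce the same absolute pressure at $X_0$ on some interval of frequencies, and suppose that this pressure is not identically zero. Then:*

*(a) We have $\Omega=\tilde\Omega$, and $Y(\cdot,k)=\tilde Y(\cdot,k)$ for all $k>0$.*

*(b) If in addition $\Omega\ne T$ and $f=\tilde f=0$, then for every $k>0$ the wall sources $g(\cdot,k)$ and $\tilde g(\cdot,k)$ differ by a constant factor of modulus $1$.*

PROOF: Let $G$ and $G_0$ be the outgoing Green's functions of the given configuration and of the empty duct. For $R<x'$ and $x<x'$ we have $G_0(X,X')=\sum_\eta(w_\eta/\tau_\eta)\psi_\eta(X')e_\eta(X)$. Hence

$$G(\cdot,X')=\chi G_0(\cdot,X')+\sum_\eta\frac{w_\eta}{\tau_\eta}\psi_\eta(X')s_\eta.$$

By (5.7), for $x,x'>R$ this gives

$$G(X,X')-G_0(X,X')=\sum_{\xi,\eta\in\Lambda}\frac{w_\xi w_\eta}{\tau_\xi\tau_\eta}\mathcal K(\xi,\eta)\psi_\xi(X)\psi_\eta(X'),$$

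and the series converges by (5.5). Let $\mathcal O$ be the component of $\Omega\cap\tilde\Omega$ containing the far part of the duct. Theorem 6.2 and analytic continuation give $G=\tilde G$ on $\mathcal O\times\mathcal O$.

Suppose $\Omega\ne\tilde\Omega$. We may assume $\mathcal O\ne\tilde\Omega$. Since $\tilde\Omega$ is connected, it contains a point of $\partial\mathcal O$, and this point lies on $\partial\Omega$. Choose a neighborhood $N$ of it, compactly contained in $\tilde\Omega$, with $N\cap\Omega$ connected. Then $N\cap\Omega\subset\mathcal O$.

For $X'\in N\cap\Omega$, the function $\tilde G(\cdot,X')$ is smooth across $N\cap\partial\Omega$ and satisfies there

$$\partial_\nu\tilde G(X,X')=ikY(X)\tilde G(X,X')\qquad\text{for almost every }X.$$

By continuity in $X'$, the exceptional set can be taken independent of $X'$. Choose a nonexceptional point $X$ at which $\partial\Omega$ has a tangent plane, and let $X'=X-\epsilon\nu$. The function $\tilde G$ differs from the free fundamental solution by a function smooth on $N\times N$. So the left-hand side has exact order $\epsilon^{-2}$, while the right-hand side is $O(\epsilon^{-1})$. This contradiction proves $\Omega=\tilde\Omega$.

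Subtracting the boundary conditions gives $(Y-\tilde Y)G(\cdot,X')=0$ on $\partial\Omega$ for all $X'$. The outgoing solution with the wall source $Y-\tilde Y$ therefore vanishes, and so $Y=\tilde Y$. This holds for uncountably many $k\in I$, hence for all $k>0$. This proves (a).

For (b), we now have $v=\tilde v$. Put $b:=a/P$, $\tilde b:=\tilde a/\tilde P$, and $\sigma(\xi):=s_\xi(X_0)$. Proposition 6.1 with $m=1$ shows that, at each real $\xi$, the number $\kappa-v\tilde b$ equals $\kappa-vb$ or its conjugate. By analyticity, one of the alternatives holds identically.

In the first case $\tilde b=b$, since $v\not\equiv0$ by (6.1). In the second case, on $\mathbf R^2$,

$$e_\xi(X_0)(\tilde b-b^*)=\kappa-\kappa^*-\sigma\tilde b+\sigma^*b^*=O(E^2).$$

Then (6.1) gives $\tilde b=b^*$, and so $\operatorname{Im}\kappa=\tilde b\operatorname{Im}\sigma$. If $\operatorname{Im}\kappa\not\equiv0$, then $\tilde b$ is real on $\mathbf R^2$, and again $\tilde b=b$.

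We claim that $\operatorname{Im}\kappa\equiv0$ for at most countably many $k\in I$. At such a $k$, formulas (5.7) and (5.8) give $\mathcal K(0,\xi)=0$ for all real $\xi$. By symmetry, $s_0=0$ for $x>R$. Unique continuation then gives $\chi e_0+s_0=\cos kx$ in $\Omega$, and the boundary condition becomes

$$\nu_x\sin kx+iY\cos kx=0\qquad\text{almost everywhere on }\partial\Omega.$$

If this holds for uncountably many $k$, it holds for all $k>0$. Letting $k$ tend to $\pi/(2|x|)$ through rational values gives $\nu_x=0$ at almost every boundary point with $x\ne0$. The indicator function of $\Omega$ is then independent of $x$ on each side of $x=0$. This forces $\Omega=T$, and the claim follows.

Thus, for uncountably many $k$, (5.7) gives $\tilde p=(\tilde P/P)\,p$ for $x>R$. By unique continuation the same holds in $\Omega$, and hence $\tilde g=(\tilde P/P)\,g$. So $g\otimes\bar g=\tilde g\otimes\bar{\tilde g}$ at those $k$. Both sides are real analytic in $k>0$, which proves (b). ∎

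Physically, the walls of the duct return the sound to the mouth from infinitely many directions. A related use of reverberation in place of a sensor array appears in the time-reversal experiments of [7].

## 7. EXAMPLES

The first example shows that Theorem 4.4 fails for the usual simplified models of radiation. The construction is the familiar exchange between source and filter [18,19].

**Example 7.1** In the notation of Section 2, take $\alpha=\beta=0$ and $Y_w=Y_g=0$. Then $p$ and $v$ are entire in $k$, of exponential type, and bounded on the real axis.

Replace $Z$ by a quotient $Z_1/Z_2$ of Fourier transforms of compactly supported distributions. This covers every rational impedance, including the termination used in [2]. It also covers a piston $M$ of area $S$ in an infinite baffle, for which

$$Z(k)=\frac{-ik}{2\pi S^2}\int_M\int_M\frac{e^{ik|X-X'|}}{|X-X'|}\,dX\,dX'.$$

Let $h$ be the Fourier transform of a nonzero smooth pulse of finite duration. For any two tracts with this termination, put

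$$g:=h\,(pZ_2-vZ_1),\qquad \tilde g:=h\,(\tilde pZ_2-\tilde vZ_1).$$

By the Paley–Wiener theorem, both are smooth flows of finite duration. Both produce the volume velocity $hZ_2$ at the lips. The two tracts therefore emit the same sound, phase included, at all frequencies. Theorem 3.2 is what prevents this construction for a spherical head.

The second example shows that the irrationality condition in (5.1) cannot simply be omitted.

**Example 7.2** Let $d_1=d_2$, and place the microphone in the plane $y_1=y_2$. Reflect a configuration, together with its source, in that plane. The duct and the microphone are unchanged, and so is $P(k)$. Any configuration that is not symmetric about the plane thus has the same data as a different one. When $d_1^2/d_2^2$ is irrational, Theorem 6.3 distinguishes even these mirror images.
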